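\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fd}{F^{\mathsf{dust}}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Lipschitz graphs and dust in fat fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fractal percolation in $[0,1]^d$ with retention probabilities $p_k$
that depend on the level $k$. We prove that the limit set can contain a
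Lipschitz graph over a coordinate hyperplane if and only if
$\sum_k(1-p_k)^{2/d}<\infty$. In the plane, it follows that directed crossings
occur exactly when the limit set has positive expected area, which gives the
converse of a theorem of Chayes, Pemantle and Peres. In every dimension, we
deduce that the dust of fat fractal percolation has Lebesgue measure zero. This
solves an open problem of Broman, van de Brug, Camia, Joosten and Meester.

\vspace{0.5cm}\noindent {\it Keywords:} Fractal percolation; fat fractals;
Lipschitz percolation; directed percolation
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fractal percolation was proposed by Mandelbrot~\cite{Man} as a model for
intermittency in turbulence, and it has become a basic example of a random
medium with defects of every size. Such a medium may be well connected and
still contain no regular curve, because each scale of defects forces new
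detours. If the defects become rarer at small scales, one can ask how rare they
must be for regular curves and surfaces to appear. The survey~\cite{KT} gives an
account of the model and its variants.

In this paper we consider the model with level-dependent parameters. Fix
integers $d,N\ge2$ and numbers $p_k\in(0,1]$ for $k\ge1$, and write
\[
q_k:=1-p_k,\qquad r_k:=N^{-k}.
\]
A \textit{cube of level $k$} is a set $r_k(v+[0,1]^d)$ with $v\in\ZZ^d$. Each
cube of level $k$ is declared a \textit{hole} with probability $q_k$,
independently over all cubes and levels. Let $F_n$ be the union of the cubes of
level $n$ in $[0,1]^d$ that are not contained in a hole. The \textit{limit set}
is
\[
F:=\bigcap_{n\ge1}F_n.
\]
If $\lambda$ denotes Lebesgue measure, then $\EE[\lambda(F)]=\prod_kp_k$. The
model is called \textit{fat} when this product is positive, that is, when
$\sum_kq_k<\infty$.

The \textit{dust} $\Fd$ is the set of points $z\in F$ whose connected component
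in $F$ is $\{z\}$. For the fat model with non-decreasing $p_k$, Broman, van de
Brug, Camia, Joosten and Meester~\cite{BBCJM} proved that all the volume of $F$
is carried either by $\Fd$ or by $F\setminus\Fd$. They asked whether it can be
carried by the dust, and the question is among the open problems of~\cite{KT}.
We show that it cannot, with no monotonicity assumption on $(p_k)$.

\begin{teo}
\label{teo:dust}
Let $d,N\ge2$ and $\prod_kp_k>0$. Almost surely $\lambda(\Fd)=0$. Moreover,
almost surely $\lambda$-a.e.\ $z\in F$ is a Lebesgue density point of the set of
points that can be joined to $z$ by a rectifiable path in $F$.
\end{teo}

We derive Theorem~\ref{teo:dust} from our main result, a necessary and
sufficient condition for $F$ to contain Lipschitz graphs. Points of $\RR^d$ are
written as $(x,t)$ with $x\in\RR^{d-1}$ and $t\in\RR$, and the graph of $f$ is
the set of points $(x,f(x))$.

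\begin{teo}[Criterion for Lipschitz graphs]
\label{teo:graphs}
Let $d,N\ge2$.
\begin{enumerate}[(i)]
\item Suppose $\sum_kq_k^{2/d}<\infty$. For every $L>0$, with positive
probability $F$ contains the graph of an $L$-Lipschitz function
$f:[0,1]^{d-1}\to[0,1]$. Also, almost surely, the following holds for
$\lambda$-a.e.\ $z\in F$. For all $\sigma\in\RR^{d-1}$ and $L>0$ there is a
function $f$ on an open subset of $\RR^{d-1}$ such that $f(x)-\sigma\cdot x$ is
$L$-Lipschitz and the graph of $f$ contains $z$ and is contained in $F$.
\item Suppose $\sum_kq_k^{2/d}=\infty$. Almost surely, $F$ contains no graph of
a Lipschitz function defined on a non-empty open subset of $\RR^{d-1}$.
\end{enumerate}
\end{teo}

For instance, if $q_k=(k+1)^{-\alpha}$ then the model is fat for $\alpha>1$,
while Lipschitz graphs appear for $\alpha>d/2$. By symmetry, \textit{(ii)} holds
for graphs over each coordinate hyperplane, so it also excludes $C^1$
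hypersurfaces.

The two thresholds agree in the plane. A \textit{directed crossing} is a path
from the left side to the right side of $[0,1]^2$ whose first coordinate is
non-decreasing. Chayes, Pemantle and Peres~\cite{CPP} proved that if
$\prod_kp_k=0$, then almost surely $F$ contains no directed crossing. The graphs
in Theorem~\ref{teo:graphs}\textit{(i)} are directed crossings, so their
condition is sharp.

\begin{coro}
\label{coro:directed}
Let $d=2$. The set $F$ contains a directed crossing with positive probability if
and only if $\prod_kp_k>0$.
\end{coro}

\subsection{Previous results}
\label{sub:previous}

Most of the literature concerns a constant retention probability $p_k=p<1$.
Chayes, Chayes and Durrett~\cite{CCD} showed that $F$ crosses the square with
positive probability when $p$ is close to $1$, and crossings by sheets in
dimension three were obtained in~\cite{CCGS}. Planar crossings can be taken
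H\"older continuous~\cite{BCJM}. However, Chayes~\cite{Cha} proved that they are
never directed, and in any dimension $F$ meets every Lipschitz curve in a set of
zero length~\cite{BJJKP}. Recently, Ganguly, Ginsburg and Jing~\cite{GGJ}
quantified the absence of directed crossings through last passage times.

For level-dependent parameters, the closest works are~\cite{CPP}
and~\cite{BBCJM}. In the fat model with non-decreasing $p_k$, Theorem~1.8
of~\cite{BBCJM} states that one of the following holds almost surely on
$\{F\ne\varnothing\}$:
\begin{description}
\item[Connected alternative.] $\lambda(\Fd)=0$ and $\lambda(F\setminus\Fd)>0$;
\item[Dust alternative.] $\lambda(\Fd)>0$ and $\lambda(F\setminus\Fd)=0$.
\end{description}
Their Theorem~1.9 gives the connected alternative when
\begin{equation}
\label{eq:old}
\sum_kN^kq_k<\infty,
\end{equation}
see also~\cite[Section~2]{KT}. Under~\eqref{eq:old}, a fixed segment parallel to
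an axis meets only finitely many holes, so that $F$ contains straight segments.
Theorem~\ref{teo:dust} replaces the exponential decay in~\eqref{eq:old} by
summability of $(q_k)$, and thus covers all fat models. We have not found the
converse of the theorem of~\cite{CPP} in the literature, nor a criterion for
Lipschitz graphs when $d\ge3$.

Lipschitz surfaces that avoid defects of a single size are the subject of
Lipschitz percolation, introduced by Dirr, Dondl, Grimmett, Holroyd and
Scheutzow~\cite{DDGHS} and developed in~\cite{GH}. We borrow from these papers
the construction of a surface as the upper boundary of the region reached by
certain dual paths. Drewitz, Scheutzow and Wilke-Berenguer~\cite{DSW} study how
the density of defects limits the tilt of such a surface on the lattice. The idea
that obstructions to a directed curve accumulate over the levels goes back
to~\cite{Cha,CPP}.

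\subsection{Discussion and Idea of Proofs}
\label{sub:discussion}

Suppose that an $L$-Lipschitz graph avoids the holes and passes above a point
$z$. Then it passes above the downward cone of slope $L$ with apex $z$. It also
passes above each hole that meets this cone, above the cone under that hole, and
so on. Seen from far away, these \textit{chains} of holes widen the cone. Both
parts of Theorem~\ref{teo:graphs} are proved by showing that level $k$ lowers the
slope of the cone by an amount of order $q_k^{2/d}$.

\medskip
\noindent
\textbf{The exponent $2/d$.}
The following heuristic explains the exponent. Consider holes of unit size and
density $q$. A chain gains a height of order one at each hole. Over a distance
$\ell$, it can move sideways by about $\sqrt\ell$ while losing only a small part
of this gain. It can therefore search for its next hole among
$\ell\cdot\ell^{(d-2)/2}=\ell^{d/2}$ cubes. The search succeeds when
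$\ell\approx q^{-2/d}$, and the slope is then lowered by about $1/\ell$.

\medskip
\noindent
\textbf{Overlapping scales.}
The effect of level $k$ is only visible at distances of order
$r_kq_k^{-2/d}$, which may exceed the size of the holes of many earlier levels.
Hence we cannot average out one level before treating the next. We instead carry
an exponential estimate, valid at all distances, from small holes to large ones.
For part \textit{(i)}, we cut a chain at its largest holes and apply the BK
inequality to the pieces. Passing to a coarser grid costs a constant factor but
multiplies the exponential rate by $N$, so the constants do not deteriorate.
For part \textit{(ii)}, we run the search described above and control the
height lost at smaller scales by an exponential moment. Neither argument needs
any regularity of the sequence $(q_k)$.

\medskip
\noindent
\textbf{Open problems.}
We do not know the criterion for Lipschitz graphs of codimension at least two,
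nor the one for rectifiable curves. It would also be interesting to extend
Theorem~\ref{teo:graphs}\textit{(ii)} to Lipschitz graphs over hyperplanes that
are not parallel to the grid.

\medskip
\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:chains} defines chains and bounds the probability that they
leave a cone. In Section~\ref{sec:existence} we construct Lipschitz graphs
through a given point and prove Theorem~\ref{teo:graphs}\textit{(i)} and
Theorem~\ref{teo:dust}. Section~\ref{sec:absence}, which can be read on its own,
proves Theorem~\ref{teo:graphs}\textit{(ii)}.

\section{Chains of holes}
\label{sec:chains}

In this section and the next one we fix $\sigma\in\RR^{d-1}$ and $L\in(0,1]$.
Constants may depend on $d,N,\sigma$ and $L$, but not on $(q_k)$. For $c\ge0$
define
\[
\varphi_c(x,t):=t-\sigma\cdot x+c|x|,
\]
where $|\cdot|$ is the Euclidean norm. This function is subadditive and
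positively homogeneous. We write $z\succeq w$ if $\varphi_L(w-z)\le0$, which
defines a reflexive and transitive relation on $\RR^d$. For sets, $U\succeq W$
means that $z\succeq w$ for some $z\in U$ and some $w\in W$. Given a cube $Q$,
let $Q^*$ be the open cube with the same center and three times its side.

\begin{defi}[Chains]
A \textit{chain} from $U$ to $W$ is a finite sequence of holes $H_1,\dots,H_n$
such that
\[
U\succeq H_1^*,\quad H_1^*\succeq H_2^*,\quad\dots,\quad H_n^*\succeq W.
\]
The empty sequence is a chain from $U$ to $W$ if $U\succeq W$.
\end{defi}

If a hole appears twice in a chain, we may erase the part between the two visits.
Thus every chain contains a chain from $U$ to $W$ made of distinct holes.

Let $Q$ be a cube of level $k$ and $v\in\ZZ^d$. We denote by $G_k(v)$ the
probability that there is a chain from $Q^*$ to $Q^*+r_kv$ whose holes have level
at least $k$. We write $G_{k,m}(v)$ if the levels are required to lie in $[k,m]$.
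These quantities do not depend on $Q$, and $G_{k,m}\uparrow G_k$ as $m\to\infty$.
The goal of this section is

\begin{prop}
\label{prop:decay}
There are constants $\delta,A>0$ such that, if $\sum_{j\ge k}q_j^{2/d}\le\delta$,
then
\[
G_k(v)\le A\,e^{-\varphi_{L/2}(v)}\qquad\text{for every $v\in\ZZ^d$}.
\]
\end{prop}

The exponent $2/d$ enters through the following sum.

\begin{lema}
\label{lema:sum}
For $\eps\in(0,1]$ and a unit vector $\omega\in\RR^{d-1}$, let
$V(x):=\eps|x|+\frac L2(|x|-\omega\cdot x)$. There is $C_0=C_0(d,L)$ such that
\[
\sum_{x\in\ZZ^{d-1}}e^{-V(x)}\le C_0\,\eps^{-d/2}.
\]
\end{lema}

\begin{proof}
Write $x=s\omega+y$ with $y\perp\omega$. For $x\neq0$ we have
$|x|-s\ge|y|^2/(2|x|)$, and therefore
\[
V(x)\ge\frac{\eps|x|}2+\Bigl(\frac{\eps|x|}2+\frac{L|y|^2}{4|x|}\Bigr)
\ge\frac{\eps|s|}2+\sqrt{\frac{\eps L}2}\,|y|.
\]
Hence $\int e^{-V}\le C(d)\,\eps^{-1}(\eps L)^{-(d-2)/2}$. Since $V$ is
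$2$-Lipschitz, the sum is at most $e^{2\sqrt d}$ times this integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Set
\[
K:=\max_{|u|_\infty\le3}\varphi_1(u),\qquad
B:=2(3N)^{2d}e^{NK},\qquad A:=2B,\qquad
\eps_j:=(8BC_0q_j)^{2/d},
\]
and choose $\delta:=\frac L2(8BC_0)^{-2/d}$. Fix $m\ge k$ and let
$c_j:=L-\sum_{i=j}^m\eps_i$, so that $c_j\in[L/2,L]$ for $k\le j\le m+1$. We
prove by downward induction on $j$ that
\begin{equation}
\label{eq:induction}
G_{j,m}(v)\le A\,e^{-\varphi_{c_j}(v)}\qquad\text{for every $v\in\ZZ^d$}.
\end{equation}
The proposition follows by taking $j=k$ and $m\to\infty$.

For $j=m+1$ only the empty chain is allowed. If $Q^*\succeq Q^*+r_jv$, then
subadditivity gives $\varphi_L(v)\le K$. Since $A\ge e^K$, this
proves~\eqref{eq:induction} in this case. Now assume~\eqref{eq:induction} for
$j+1$, and abbreviate $c=c_{j+1}$ and $\eps=\eps_j$.

\medskip
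\noindent
\textbf{Change of scale.}
Let $Q$ be a cube of level $j$, and let $g(v)$ be the probability that there is a
chain from $Q^*$ to $Q^*+r_jv$ with levels in $[j+1,m]$. The closure of each of
these two sets is a union of $(3N)^d$ cubes of level $j+1$. Such a chain is
therefore a chain from $P^*$ to $P^*+r_{j+1}v'$, where $P$ and $P+r_{j+1}v'$ are
cubes of the first and second union. Comparing centers, we have $Nv=v'+Nu$ with
$|u|_\infty\le3$, so $\varphi_c(v')\ge N\varphi_c(v)-NK$. A union bound gives
\[
g(v)\le(3N)^{2d}Ae^{NK}e^{-N\varphi_c(v)}=B^2e^{-N\varphi_c(v)}.
\]
We use this estimate and $N\ge2$ when $\varphi_c(v)\ge\log B$, and we use $g\le1$
otherwise. In both cases,
\begin{equation}
\label{eq:g}
g(v)\,e^{\varphi_c(v)}\le B\,e^{-|\varphi_c(v)-\log B|}.
\end{equation}
If $q_j=0$, then $G_{j,m}=g$ and $\eps=0$, so~\eqref{eq:induction} follows. We may
thus assume $q_j>0$.

\medskip
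\noindent
\textbf{BK inequality.}
Consider a chain of distinct holes from $Q^*$ to $Q^*+r_jv$ with levels in
$[j,m]$. Let $Q_1,\dots,Q_n$ be its holes of level $j$, in order, and put $Q_0=Q$
and $Q_{n+1}=Q+r_jv$. For $0\le i\le n$ there is a chain from $Q_i^*$ to
$Q_{i+1}^*$ with levels in $[j+1,m]$, and no two of these chains share a hole.

The BK inequality~\cite{BK} states that, under a product measure, the probability
that increasing events occur on disjoint sets of coordinates is at most the
product of their probabilities. It applies here by restricting the holes to a
large box and taking a monotone limit. The event that $Q_1,\dots,Q_n$ are holes
has probability $q_j^n$ and is independent of the other levels. Summing over the
positions of these cubes, we obtain
\begin{equation}
\label{eq:convolution}
G_{j,m}(v)\le\sum_{n\ge0}q_j^n\sum_{v_0+\dots+v_n=v}\ \prod_{i=0}^ng(v_i).
\end{equation}

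\medskip
\noindent
\textbf{Exponential weights.}
Fix a unit vector $\omega\in\RR^{d-1}$ and consider the linear function
\[
\psi(x,t):=t-\sigma\cdot x+(c-\eps)\,\omega\cdot x.
\]
Since $c-\eps\ge L/2$, we have
\[
\varphi_c(x,t)-\psi(x,t)=\eps|x|+(c-\eps)(|x|-\omega\cdot x)\ge V(x)\ge0.
\]
By~\eqref{eq:g}, the function $\tilde g:=ge^{\psi}$ satisfies
\[
\tilde g(x,t)\le B\,e^{-|\varphi_c(x,t)-\log B|}\,e^{-V(x)}.
\]
For every real $s$ one has $\sum_{t\in\ZZ}e^{-|t+s|}\le4$. Summing first over $t$
and then over $x$, Lemma~\ref{lema:sum} and the choice of $\eps$ give
\[
\|\tilde g\|_\infty\le B\qquad\text{and}\qquad
q_j\|\tilde g\|_1\le4BC_0\,q_j\,\eps^{-d/2}=\tfrac12.
\]
As $\psi$ is linear, \eqref{eq:convolution} now implies
\[
G_{j,m}(v)\,e^{\psi(v)}\le\sum_{n\ge0}\|\tilde g\|_\infty
\bigl(q_j\|\tilde g\|_1\bigr)^n\le2B=A.
\]
Given $v=(x,t)$, choose $\omega$ with $\omega\cdot x=|x|$. Then
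$\psi(v)=\varphi_{c_j}(v)$, and the induction is complete.
\end{proof}

\section{Existence of Lipschitz graphs}
\label{sec:existence}

In this section we show that a Lipschitz graph through $z$ can avoid the holes
unless some chain leaves $z$ and returns to it.
Proposition~\ref{prop:decay} implies that such chains are rare.

\subsection{Graphs through a given point}
\label{sub:point}

\begin{defi}
For $z\in\RR^d$ and $k\ge1$, let $E_k(z)$ be the event that there is a non-empty
chain of distinct holes from $\{z\}$ to $\{z\}$ whose largest holes have level
$k$.
\end{defi}

This event depends only on the levels at least $k$. It is jointly measurable in
$z$ and the configuration, since there are countably many finite sequences of
cubes.

\begin{lema}
\label{lema:loops}
If $\sum_kq_k^{2/d}<\infty$, then $\sum_k\PP(E_k(z))<\infty$ for every $z\in\RR^d$.
\end{lema}

\begin{proof}
Take $k$ large enough for Proposition~\ref{prop:decay} to apply, and let $Q$ be a
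cube of level $k$ containing $z$. On $E_k(z)$ there is $v=(x,t)\in\ZZ^d$ such that
$H=Q+r_kv$ is a hole, and there are chains from $Q^*$ to $H^*$ and from $H^*$ to
$Q^*$ that have levels at least $k$ and do not use $H$. The existence of these two
chains is independent of the state of $H$, and has probability at most
\[
\min\{G_k(v),G_k(-v)\}\le A\exp\bigl(-|t-\sigma\cdot x|-\tfrac L2|x|\bigr).
\]
The right-hand side is summable over $v$, so $\PP(E_k(z))\le Cq_k\le Cq_k^{2/d}$.
\end{proof}

The next lemma is deterministic and adapts the construction of~\cite{DDGHS}.

\begin{lema}
\label{lema:surface}
Suppose that none of the events $E_k(z)$ with $k\ge n$ occurs. Then there is
$f:\RR^{d-1}\to\RR$ such that $f(x)-\sigma\cdot x$ is $L$-Lipschitz, and the graph
of $f$ contains $z$ and meets no hole of level at least $n$.
\end{lema}

\begin{proof}
Let $R$ be the set of points $w$ such that there is a chain from $\{z\}$ to $\{w\}$
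with levels at least $n$. We have $z\in R$, and:
\begin{enumerate}[(a)]
\item if $w\in R$ and $w\succeq w'$, then $w'\in R$;
\item if $H$ is a hole of level at least $n$ and $H^*$ meets $R$, then
$H^*\subset R$;
\item $R$ contains no point $w=z+(0,s)$ with $s>0$.
\end{enumerate}
Property (a) follows from transitivity, and (b) by appending $H$ to a chain. For
(c), take a chain of distinct holes from $\{z\}$ to $\{w\}$. It is non-empty
because $\varphi_L(w-z)=s>0$. Since $w\succeq z$, it is also a chain from $\{z\}$
to $\{z\}$, which contradicts the hypothesis.

Define $f(x):=\sup\{t;\ (x,t)\in R\}$. By (c), the graph of $f$ contains $z$. By
(a),
\[
f(x')-\sigma\cdot x'\ge f(x)-\sigma\cdot x-L|x-x'|\qquad\text{for all $x,x'$}.
\]
Thus $f$ is finite and has the required Lipschitz property. The set $R$ contains
all points strictly below the graph and none strictly above it. If the graph met a
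hole $H$ of level at least $n$, the open set $H^*$ would contain points of both
kinds, contradicting (b).
\end{proof}

Call $z$ \textit{generic} if it does not lie on the boundary of a cube of any
level. If $z\in F$ is generic, the cube of level $n$ containing $z$ is a
neighborhood of $z$ and is one of the cubes forming $F_n$. Consequently, for each
$n$,
\begin{equation}
\label{eq:generic}
\begin{array}{c}
\text{every point close enough to $z$ that lies in no hole}\\
\text{of level at least $n$ belongs to $F$.}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:graphs}(i)]
For the first assertion we may assume $L\le d^{-1/2}$. Take $\sigma=0$ and let $z$
be the center of $[0,1]^d$. By Lemma~\ref{lema:loops}, there is $n$ such that with
positive probability no $E_k(z)$ with $k\ge n$ occurs. Independently, with positive
probability no cube of level less than $n$ in $[0,1]^d$ is a hole. On both events,
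the function in Lemma~\ref{lema:surface} maps $[0,1]^{d-1}$ into $[0,1]$, and its
graph over $[0,1]^{d-1}$ is contained in $F$.

For the second assertion, fix $\sigma$ and $L\le1$. By Lemma~\ref{lema:loops}, the
Borel--Cantelli lemma and Fubini's theorem, almost surely $\lambda$-a.e.\ $z$ is
generic and such that only finitely many $E_k(z)$ occur. If such a point is in $F$,
Lemma~\ref{lema:surface} and~\eqref{eq:generic} provide the graph. This holds
simultaneously for all rational $\sigma$ and $L$, and the other values follow by
approximation.
\end{proof}

\subsection{The volume of the dust}
\label{sub:dust}

In dimension $d\ge3$ a fat model may contain no Lipschitz graph of codimension one.
We therefore apply the previous lemmas to planar sections.

\begin{proof}[Proof of Theorem~\ref{teo:dust}]
For $i\ne j$, let $\Pi_{ij}(z)$ be the plane through $z$ parallel to the $i$-th and
$j$-th axes. Let $W_n$ be the set of $z\in F$ such that, for every ordered pair
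$i\neq j$, the set $F\cap\Pi_{ij}(z)$ contains a curve through $z$ of the form
\[
x_j=f(x_i),\qquad|x_i-z_i|\le1/n,
\]
with $f$ a $\frac12$-Lipschitz function. The sets $W_n$ increase with $n$, and they
are compact by the Arzel\`a--Ascoli theorem.

If $z$ is generic, each square of level $k$ in $\Pi_{ij}(z)$ is the trace of exactly
one cube of level $k$. The traces of the holes thus form the planar model with the
same parameters. Since $\sum_kq_k<\infty$, Lemmas~\ref{lema:loops}
and~\ref{lema:surface} apply to this model with $d=2$, $\sigma=0$ and $L=\frac12$.
Using Borel--Cantelli, Fubini and~\eqref{eq:generic} as above, we get
\begin{equation}
\label{eq:full}
\lambda\Bigl(F\setminus\bigcup_nW_n\Bigr)=0\qquad\text{almost surely.}
\end{equation}

Fix a configuration satisfying~\eqref{eq:full}. Write $z\sim z'$ if there is a
rectifiable path in $F$ from $z$ to $z'$. This is an equivalence relation, and it
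is a $\sigma$-compact subset of $F\times F$. We claim that
\begin{equation}
\label{eq:glue}
\begin{array}{c}
\text{if $z,z'\in W_n$ differ in at most one coordinate}\\
\text{and $|z-z'|\le1/(2n)$, then $z\sim z'$.}
\end{array}
\end{equation}
Indeed, let $i$ be that coordinate and choose $j\ne i$. Translate $\Pi_{ij}(z)$ so
that $z=(0,0)$ and $z'=(s,0)$. The set $F$ contains curves $x_j=f(x_i)$ and
$x_i=g(x_j)$, where $f$ and $g$ are $\frac12$-Lipschitz on $[-1/n,1/n]$, with
$f(0)=0$ and $g(0)=s$. The map $g\circ f$ sends this interval into itself, so it has
a fixed point. Hence the two curves meet, proving~\eqref{eq:glue}.

Let $Z$ be the Borel set of points of $F$ whose equivalence class has measure zero,
and suppose that $\lambda(Z\cap W_n)>0$ for some $n$. By the Lebesgue density
theorem, there is an axis-parallel cube of side at most $1/(2n)$ in which
$Z\cap W_n$ has density greater than $d/(d+1)$. Let $X$ and $Y$ be independent
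uniform points of this cube. Each of the $d+1$ points
\[
(Y_1,\dots,Y_i,X_{i+1},\dots,X_d),\qquad0\le i\le d,
\]
is uniform, so with positive probability all of them lie in $Z\cap W_n$. On this
event $X\in Z$ and, by~\eqref{eq:glue}, $X\sim Y$. But given $X\in Z$, the event
$X\sim Y$ has probability zero. This contradiction and~\eqref{eq:full} show that
$\lambda(Z)=0$.

Since $\Fd\subset Z$, the dust has measure zero. Finally, there are at most countably
many classes of positive measure, and almost every point of each of them is one of
its density points.
\end{proof}

\section{Absence of Lipschitz graphs}
\label{sec:absence}

In this section we prove that each level does lower the slope of the cone by a
multiple of $q_k^{2/d}$. When the series diverges, this forces every Lipschitz graph
in $F$ to be horizontal, and horizontal graphs are easy to exclude. We now fix
arbitrary numbers $0<c_0<L$.

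\subsection{Deficits}
\label{sub:deficits}

The \textit{base} of a cube is its projection on $\RR^{d-1}$. For distinct
$a,b\in\RR^{d-1}$, let $\omega=(b-a)/|b-a|$ and define the \textit{diamond}
\[
\Delta(a,b):=\bigl\{a+s\omega+y;\ y\perp\omega,\ |y|<\min\{s,|b-a|-s\}\bigr\}.
\]
It is the intersection of two open cones of half-angle $\pi/4$ with apexes $a$ and
$b$, and its diameter is $|b-a|$. When $d=2$ it is an open interval.

\begin{defi}
Let $S$ be a finite set of levels and $t\in\RR$. A function $f:\RR^{d-1}\to\RR$ is
\textit{admissible} for $(S,a,t,b)$ if it is $L$-Lipschitz, $f(a)\ge t$, and its
graph misses the interior of every hole with level in $S$ and base contained in
$\Delta(a,b)$. Let $h_S(a,t;b)$ be the infimum of $f(b)$ over admissible functions,
with $\inf\varnothing=\infty$. The \textit{deficit} at slope $c$ is
\[
D_{S,c}(a,t;b):=\bigl(t-c|b-a|-h_S(a,t;b)\bigr)^+.
\]
\end{defi}

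By the Arzel\`a--Ascoli theorem, $h_S(a,t;b)$ is lower semicontinuous as a function
of $t$ and the configuration, hence measurable. The deficit is finite, it depends
only on the cubes with level in $S$ and base in $\Delta(a,b)$, and every admissible
function satisfies
\begin{equation}
\label{eq:deficit}
f(b)\ge t-c|b-a|-D_{S,c}(a,t;b).
\end{equation}
Our induction hypothesis is the following.

\medskip
\noindent
\textbf{Property $\bP(S,c,r)$.} For all $a\ne b$ and all $t$, we have
$\EE\bigl[\exp(D_{S,c}(a,t;b)/r)\bigr]\le3$.

\medskip
This property is preserved when $c$ or $r$ is increased. Also, $\bP(\varnothing,L,r)$
holds for every $r>0$, because $D_{\varnothing,L}=0$.

\subsection{Adding one level}
\label{sub:adding}

\begin{prop}
\label{prop:step}
There is $\kappa=\kappa(d,L,c_0)>0$ with the following property. Let $k\ge1$ and
$c\in[c_0,L]$, and let $S$ be a finite set of levels, all at least $k+6$. Then
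\[
\bP(S,c,r_{k+6})\quad\text{implies}\quad
\bP\bigl(S\cup\{k\},\,c-\kappa q_k^{2/d},\,r_k\bigr).
\]
\end{prop}

\begin{proof}
The case $q_k=0$ is immediate, so assume $q:=q_k>0$. Rescale $\RR^d$ so that the
cubes of level $k$ have side $1$, and write $D=D_{S,c}$. Since $N^6\ge64$, the
hypothesis and Jensen's inequality give
\begin{equation}
\label{eq:moment}
\EE\bigl[e^{\theta D(a,t;b)}\bigr]\le3^{\theta/64}\le e^{\theta/50}
\qquad\text{for all $a\neq b$, $t\in\RR$ and $\theta\in[0,64]$.}
\end{equation}
Define
\[
\ell:=\Lambda q^{-2/d},\qquad w:=\sqrt{\ell/(30L)},\qquad\kappa:=1/(5\Lambda),
\]
and let $\nu$ be the volume of a ball of radius $w$ in $\RR^{d-2}$, with $\nu=1$ if
$d=2$. We have $\ell\ge\Lambda$, and $q\ell\nu$ equals $\Lambda^{d/2}$ times a
positive constant depending on $d$ and $L$. We can thus choose
$\Lambda=\Lambda(d,L,c_0)$ so large that
\begin{equation}
\label{eq:Lambda}
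\ell\ge12/c_0,\qquad w\le\ell/3,\qquad\sqrt d\le\ell/3,\qquad q\ell\nu\ge240.
\end{equation}

Fix $a\ne b$ and $t$. The new slope is $c-1/(5\ell)$, and we denote the new deficit
by $\bar D:=D_{S\cup\{k\},\,c-1/(5\ell)}(a,t;b)$. If $|b-a|<3\ell$, then
$\bar D\le\frac35+D(a,t;b)$, and~\eqref{eq:moment} gives $\EE[e^{\bar D}]\le3$. From
now on we assume $|b-a|\ge3\ell$.

Put $\omega=(b-a)/|b-a|$, $n:=\lfloor|b-a|/\ell\rfloor-2$ and $a_i:=a+i\ell\omega$.
For $1\le i\le n$ consider the cylinder
\[
T_i:=\{a_i+s\omega+y;\ 0<s<\ell,\ y\perp\omega,\ |y|<\ell\}.
\]
The sets $\Delta(a,a_1),T_1,\dots,T_n,\Delta(a_{n+1},b)$ are disjoint and contained
in $\Delta(a,b)$. We reveal the cubes with bases in these sets, one set at a time. In
doing so we define heights $t_1,\dots,t_{n+1}$ such that $t_i$ is known before $T_i$
is revealed and
\begin{equation}
\label{eq:heights}
f(a_i)\ge t_i\qquad\text{for every $f$ admissible for $(S\cup\{k\},a,t,b)$.}
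\end{equation}
By~\eqref{eq:deficit} we can start with $t_1:=t-c\ell-D'$, where $D':=D(a,t;a_1)$.
Suppose that $t_i$ has been defined for some $i\le n$.

\medskip
\noindent
\textbf{Searching for a hole.}
Let $u(x):=t_i-c|x-a_i|$ and define
\begin{align*}
M&:=\{a_i+s\omega+y;\ \ell/3<s<2\ell/3,\ y\perp\omega,\ |y|<w\},\\
M'&:=\bigl\{x\in M;\ u(x)\in(\tfrac14,\tfrac12)+\ZZ\bigr\}.
\end{align*}
On $M$ we have $|y|<s$. Hence, for fixed $y$, the function $u$ decreases in $s$ at a
rate between $c/2$ and $c$. Its values fill an interval of length $J\ge c\ell/6\ge2$,
which meets $(\frac14,\frac12)+\ZZ$ in a set of length at least $J/8$. The
corresponding values of $s$ have measure at least $J/(8c)\ge\ell/48$.
By~\eqref{eq:Lambda}, the volume of $M'$ is at least $\ell\nu/48\ge5/q$.

Call a cube of level $k$ a \textit{candidate} if its interior contains $(x,u(x))$ for
some $x\in M'$. The bases of the candidates have unit volume and cover $M'$ up to a
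null set, so there are at least $5/q$ candidates. By~\eqref{eq:Lambda} their bases lie
in $T_i$, so they have not been revealed yet. Let $I$ be the indicator that some
candidate is a hole. Conditionally on the past, $I=0$ has probability at most
$e^{-5}$.

If $I=1$, let $x$ be the first rational point of $M'$, in a fixed enumeration, such
that $(x,u(x))$ is interior to a hole of level $k$. It exists because these conditions
are open. If $I=0$, let $x:=a_i+\ell\omega/2$. In both cases,
\begin{equation}
\label{eq:detour}
c\bigl(|x-a_i|+|a_{i+1}-x|\bigr)\le c\ell+\frac{3Lw^2}{\ell}=c\ell+\frac1{10}.
\end{equation}
The vectors $x-a_i$ and $a_{i+1}-x$ have length less than $\ell$ and make angles
smaller than $\pi/4$ with $\omega$. Therefore $\Delta(a_i,x)$ and $\Delta(x,a_{i+1})$
are contained in $T_i$, and they lie strictly on opposite sides of the hyperplane
through $x$ orthogonal to $\omega$.

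\medskip
\noindent
\textbf{Gaining height.}
Let $f$ be as in~\eqref{eq:heights} and put $D_1:=D(a_i,t_i;x)$.
By~\eqref{eq:deficit}, we have $f(x)\ge u(x)-D_1$. If $I=1$ and $D_1\le\frac14$, this
gives $f(x)>\lfloor u(x)\rfloor$, so that $(x,f(x))$ is above the bottom of the hole
we found. Since the graph misses the interior of this hole, we get
\[
f(x)\ge\lfloor u(x)\rfloor+1\ge u(x)+\tfrac12.
\]
If $D_1>\frac14$, then $-D_1\ge\frac12-3D_1$. Thus in every case
\[
f(x)\ge t':=u(x)+\tfrac12I-3D_1.
\]
Let $D_2:=D(x,t';a_{i+1})$. By~\eqref{eq:deficit} and~\eqref{eq:detour},
property~\eqref{eq:heights} holds at $a_{i+1}$ with
\[
t_{i+1}:=t_i-c\ell-X_i,\qquad X_i:=\tfrac1{10}-\tfrac12I+3D_1+D_2.
\]

Given the past, $I$ and $x$ are determined by cubes of level $k$. Once they are known,
$D_1$ depends on the cubes with level in $S$ and base in $\Delta(a_i,x)$. Once $t'$ is
known as well, $D_2$ depends on those with base in $\Delta(x,a_{i+1})$. These families
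are disjoint from each other and from everything revealed earlier. We may therefore
apply~\eqref{eq:moment} conditionally, first to $D_2$ and then to $D_1$, to obtain
\begin{equation}
\label{eq:block}
\EE\bigl[e^{X_i}\mid\text{past}\bigr]
\le e^{1/10}\,\bigl(e^{-1/2}+e^{-5}\bigr)\,e^{3/50}\,e^{1/50}\le e^{-1/5}.
\end{equation}

\medskip
\noindent
\textbf{Conclusion.}
Let $D'':=D(a_{n+1},t_{n+1};b)$. By~\eqref{eq:deficit} and~\eqref{eq:heights},
\[
h_{S\cup\{k\}}(a,t;b)\ge t-c|b-a|-D'-\sum_{i=1}^nX_i-D''.
\]
Since $|b-a|\le(n+3)\ell$, it follows that $\bar D\le Y^+$, where
\[
Y:=\frac{n+3}5+D'+\sum_{i=1}^nX_i+D''.
\]
Successive conditioning with~\eqref{eq:moment} and~\eqref{eq:block} gives
$\EE[e^Y]\le e^{3/5+2/50}<2$. Hence $\EE[e^{\bar D}]\le1+\EE[e^Y]\le3$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:graphs}\textit{(ii)}}
\label{sub:proof_absence}

We treat horizontal graphs first.

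\begin{lema}
\label{lema:flat}
If $\sum_kq_k^{2/d}=\infty$, then almost surely $F$ contains no set $U\times\{t\}$ with
$U\subset\RR^{d-1}$ open and non-empty.
\end{lema}

\begin{proof}
It suffices to consider a fixed ball $U$ with rational center and radius. There is
$\beta>0$ such that, for large $k$, the ball contains at least $\beta N^{k(d-1)}$ bases
of level $k$. Suppose $U\times\{t\}\subset F$ and choose $j\in\{0,\dots,N^k\}$ with
$|t-jr_k|<r_k$. Over each of these bases, the two cubes of level $k$ with a face at
height $jr_k$ cannot both be holes. The probability that this happens for some $j$ is
at most
\[
(N^k+1)\exp\bigl(-\beta q_k^2N^{k(d-1)}\bigr).
\]
Divergence of the series implies $q_k\ge k^{-d}$ for infinitely many $k$, and the bound
tends to zero along these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:graphs}(ii)]
Fix $0<c_0<L$ and let $\kappa$ be given by Proposition~\ref{prop:step}. The series
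$\sum_kq_k^{2/d}$ diverges along some residue class modulo $6$. For every $n$ we can
therefore find levels $k_1>\dots>k_m\ge n$ in this class with
\[
\kappa\sum_{i=1}^mq_{k_i}^{2/d}\ge L-c_0.
\]
Start from $\bP(\varnothing,L,r_{k_1+6})$ and add the levels $k_1,k_2,\dots$ by
Proposition~\ref{prop:step}, stopping as soon as the slope is at most $c_0$. Each step
is allowed because $r_{k_i}\le r_{k_{i+1}+6}$. We obtain a deterministic finite set
$S_n$ for which $\bP(S_n,c_0,r_n)$ holds. By Markov's inequality,
\[
\PP\bigl(D_{S_n,c_0}(a,t;b)>nr_n\bigr)\le3e^{-n}.
\]
Thus almost surely $D_{S_n,c_0}(a,t;b)\to0$ as $n\to\infty$, simultaneously for all
rational $a\neq b$, $t$ and $0<c_0<L$.

On this event, let $f$ be a Lipschitz function on an open ball $U$ whose graph is
contained in $F$. Extend $f$ to an $L$-Lipschitz function on $\RR^{d-1}$, with $L$
rational. Let $a\ne b$ be rational points in the concentric ball $U'$ of one third the
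radius, so that $\Delta(a,b)\subset U$. The set $F$ misses the interior of every hole.
Hence $f$ is admissible for $(S_n,a,t,b)$ whenever $t\le f(a)$. Letting $n\to\infty$
in~\eqref{eq:deficit}, we get
\[
f(b)\ge t-c_0|b-a|
\]
for all rational $t\le f(a)$ and $c_0\in(0,L)$. It follows that $f(b)\ge f(a)$.
Exchanging $a$ and $b$ and using continuity, we see that $f$ is constant on $U'$. By
Lemma~\ref{lema:flat}, almost surely no such function exists.
\end{proof}

\end{document}
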